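\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Rm}{\mathcal R}
\newcommand{\KL}{\mathcal K_L}
\newcommand{\SL}{\mathcal S_L}

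\title[Well-posedness for thin films evolving by evaporation and condensation]{Well-posedness of the evolution of crystalline thin films by evaporation and condensation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thin films, evaporation, condensation, mismatch strain, curvature regularization, degenerate fourth-order equations, existence, uniqueness, regularity}

\begin{document}

\begin{abstract}
The motion by evaporation and condensation of a strained three-dimensional film is considered, with the surface energy regularized by the $p$-th power of the mean curvature. Piovano and Sapio proved short-time existence for $p>2$. Existence is extended here to the Willmore exponent $p=2$, for all positive Lipschitz profiles of finite energy, and the energy identity is proved for every $p\ge2$. Uniqueness, Lipschitz dependence on the initial profile, and a smoothing estimate are established in the energy class for every anisotropy if $p=2$, and for every elliptic anisotropy if $p>2$, when the equation is degenerate. They also hold for non-convex anisotropies as long as the mean curvature stays away from zero at the non-elliptic orientations. Without this condition the Lipschitz estimate is shown to fail for every $p>2$, already at flat films.
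\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the well-posedness of a model for a crystalline film that lies on a flat rigid substrate and exchanges atoms with a vapor. The film is strained because its lattice does not match that of the substrate. Its free surface $\Gamma_h$ is the graph of a periodic function $h$, and it moves by the $L^2$-gradient flow of the energy
\begin{equation}\label{energy}
\F(h):=\int_{\Omega_h}W(Eu_h)\de z+\int_{\Gamma_h}\Big(\psi(\nu)+\frac\eps p|H|^p\Big)\de\mathcal H^2 .
\end{equation}
Here $u_h$ is the elastic equilibrium in the region $\Omega_h\subset\R^3$ under the graph, $\psi$ is a possibly non-convex surface tension, $\nu$ is the upward normal, $H$ is the sum of the principal curvatures, and $\eps>0$.

Our starting point is the theorem of Piovano and Sapio \cite{PS}. For $p>2$ and a positive initial profile in $W^{2,p}$, they show that a subsequence of a minimizing-movement scheme converges for a short time to a regular solution, whose energy agrees almost everywhere with a nonincreasing function. The main results of the present paper extend existence to $p=2$ and provide uniqueness and stability, for $p\ge2$, under a nondegeneracy condition that cannot be removed from the stability estimate.

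The description of evaporation and condensation by a curvature flow is due to Mullins \cite{Mu}. The curvature term in \eqref{energy} is meant to compensate for the backward parabolicity caused by a non-convex $\psi$ (see \cite{DGP}), and its usual form in the applied literature is the Willmore energy, $p=2$. For two-dimensional films and $p=2$, existence and uniqueness were proved in \cite{P} for evaporation and condensation, and in \cite{FFLM2} for surface diffusion. Three-dimensional surface diffusion was treated with $p>2$ by Fonseca, Fusco, Leoni, and Morini \cite{FFLM3}, who left open both the case $p=2$ and uniqueness; see \cite{FJM} for the flow without regularization. We address the counterparts of these two questions for evaporation and condensation.

The two questions present different difficulties. For $p=2$ the energy does not control the continuity of the normal. Willmore flows of graphs with Lipschitz data, without elasticity, were constructed in \cite{KL,CHN} under smallness or continuity conditions on the gradient. For $p>2$ the coefficient of the fourth-order term is proportional to $|H|^{p-2}$, and $H$ vanishes somewhere on every periodic $C^2$ graph. The same degeneracy occurs in the $p$-elastic flow of curves. Weak solutions of that flow were constructed in \cite{BHV,OW}, and in \cite{OW} their uniqueness is proved for $p=2$ and left open for $p>2$.

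Denoting by $B$ the second fundamental form, the Cauchy problem reads
\begin{equation}\label{syst}
\begin{cases}
\dfrac{\partial_th}{\sqrt{1+|Dh|^2}}=-\Div_\Gamma(D\psi(\nu))-W(Eu_h)\\[1mm]
\hspace{2.7cm}+\eps\Big(\Delta_\Gamma(|H|^{p-2}H)+|H|^{p-2}H\big(|B|^2-\tfrac1pH^2\big)\Big),\\
h(\cdot,0)=h_0 .
\end{cases}
\end{equation}
The last term carries the sign dictated by the gradient-flow structure. This is the sign obtained in the proof of the main theorem of \cite{PS}, although the opposite one is printed in the formulation of the problem there. Our results, stated precisely in Section \ref{main_results}, are the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For every $p\ge2$ and every positive $h_0\in W^{2,p}\cap W^{1,\infty}$ there is a regular solution for a short time, and every regular solution satisfies the energy identity at all times. Existence for $p>2$ is the result of \cite{PS}, which we quote.
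\item A solution is unique, and obeys Lipschitz stability and smoothing estimates, provided that $\psi$ is uniformly elliptic at the normals of those points where $|H|^{p-2}$ is small. This is no restriction if $p=2$ or if $\psi$ is elliptic. For a general $\psi$ we give conditions on $h_0$ alone that guarantee it for a short time.
\item For every $p>2$ the Lipschitz estimate fails at flat films if $D^2\psi(e_3)$ has a negative eigenvalue. For a nondegenerate mismatch stress, it holds near a flat film if and only if $\psi$ is elliptic at $e_3$.
\end{enumerate}
Thus, among the exponents $p\ge2$, only $p=2$ yields the Lipschitz estimate for all anisotropies. We stress that (iii) does not disprove uniqueness. Whether degenerate solutions are unique when $p>2$ and $\psi$ is not elliptic is not decided here.

\subsection{Organization of the paper and description of the method}
Sections \ref{sec2} and \ref{sec3} contain the notation, the model, and the statements. In Section \ref{sec4} we prove estimates at a fixed time and the energy identity. In Section \ref{sec5} we compare two solutions in an $L^2$-distance weighted by the mobility. The worst terms produced by the weight and by the curvature operator cancel through a Rellich identity. For $p>2$ the energy alone does not make the resulting Gronwall coefficient integrable in time. We prove its integrability in Section \ref{sec6} by comparing a solution with its time translates, an idea taken from the theory of convex gradient flows \cite{Br}, and by converting the time regularity so obtained into space regularity. Section \ref{sec7} deals with existence for $p=2$. As in \cite{KS}, the lifespan is governed by the concentration of curvature, but we must control the slope as well. Flat films are studied in Section \ref{sec8}. The standard results that we use are stated in Section \ref{sec9}.

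\section{Notation}\label{sec2}

Let $Q:=(0,\ell)^2$. Functions of $x\in\R^2$ are $Q$-periodic, and the subscript $\#$ denotes spaces of periodic functions. We write $\|\cdot\|_m$ for the norm of $L^m(Q)$, and integrals without a domain are over $Q$. The symbol $D$ denotes spatial derivatives, and $Eu:=\frac12(Du+Du^T)$. Points of $\R^3$ are written $z=(x,y)$, and $\R^2$ is identified with $\R^2\times\{0\}$. For $p>2$ we set
\[
\gamma:=\frac{p-2}{p-1},\qquad p':=\frac p{p-1}=2-\gamma,\qquad q:=\frac{2p}{p-2},\qquad q':=\frac{2p}{p+2},\qquad a_0:=\frac2{3p-2}.
\]
Unless otherwise stated, the positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on the data of the model and on the number $L$ introduced below.

\section{Mathematical setting and main results}\label{sec3}

\subsection{The variational model}
Let $p\ge2$. The class of admissible profiles is
\[
AP:=\{h\in W^{2,p}_\#(Q)\cap W^{1,\infty}_\#(Q):\min h>0\}.
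\]
It is the union over $L\ge1$ of the convex sets
\[
\KL:=\{h\in AP:\ h\ge1/L,\ \ \|h\|_{W^{2,p}}+\|Dh\|_\infty\le L\}.
\]
We set $\Omega_h:=\{(x,y):x\in Q,\ 0<y<h(x)\}$ and $W(F):=\frac12\CC F:F$, where the constant elasticity tensor $\CC$ has the usual symmetries and is positive definite on symmetric $3\times3$ matrices. Given $e_0^1,e_0^2>0$, the \emph{elastic equilibrium} $u_h$ minimizes $\int_{\Omega_h}W(Eu)\de z$ among the $H^1$ displacements for which $u-(e_0^1x_1,e_0^2x_2,0)$ is $Q$-periodic and vanishes at $y=0$. The minimum is denoted by $\W(h)$, and $W_h(x):=W(Eu_h(x,h(x)))$.

The surface tension $\psi$ is positively one-homogeneous, and it is positive and of class $C^2$ on $\R^3\setminus\{0\}$. For $\xi\in\R^2$ let
\[
\Psi(\xi):=\psi(-\xi,1),\quad J:=\sqrt{1+|\xi|^2},\quad N:=\frac\xi J,\quad A:=DN=\frac{I-N\otimes N}J,\quad b:=\frac\xi{J^2}.
\]
Ellipticity of $\psi$ at the normal $(-\xi,1)/J$ means that $D^2\Psi(\xi)>0$. We call $\psi$ \emph{elliptic} if this holds for all $\xi$. Given a profile $h$, the functions $J,N,A,b$ are evaluated at $Dh$, and
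\[
H=-\Div N=-A:D^2h,\qquad w:=|H|^{p-2}H,\qquad v:=Jw,\qquad G:=|H|^{\frac p2-1}H .
\]
We put $M(h):=1+\|w\|_{H^2}$, with $M(h)=\infty$ if $w\notin H^2_\#(Q)$. If $M(h)<\infty$, the right-hand side of \eqref{syst} is
\begin{equation}\label{V}
V(h):=\frac\eps J\Div(J^2ADw)+\eps w\Big(|B|^2-\frac1pH^2\Big)+\Div(D\Psi(Dh))-W_h .
\end{equation}
A subscript $i$ on any of these quantities refers to the profile $h_i$. Along an evolution we write $M(t):=M(h(t))$, and similarly for the others.

\begin{definition}[Regular solutions]\label{def_sol}
A function $h\in H^1(0,T;L^2_\#(Q))$ is a \emph{regular solution} of \eqref{syst} in $[0,T]$ if $h(0)=h_0$, if for some $L\ge1$
\begin{equation}\label{SL}
T\le L,\qquad h(t)\in\KL\ \text{ for all }t\in[0,T],\qquad\int_0^TM(t)^2\de t\le L,
\end{equation}
and if $\partial_th=JV(h)$ a.e. When \eqref{SL} holds we write $h\in\SL$.
\end{definition}

The requirement $w\in L^2(0,T;H^2_\#(Q))$ gives a pointwise meaning to each term of \eqref{syst}. The solutions constructed in \cite{PS} are regular in this sense (see Theorem \ref{A.PS}).

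\begin{definition}[Nondegeneracy]
A regular solution is \emph{nondegenerate} in $[0,T]$ if, for some $L\ge1$,
\begin{equation}\label{P}
D^2\Psi(Dh)+L|H|^{p-2}I\ge L^{-1}I\qquad\text{a.e. in }Q\times(0,T),
\end{equation}
where $|H|^{0}:=1$.
\end{definition}

\subsection{Main results}\label{main_results}

\begin{theorem}[Existence and energy identity]\label{thm-ex}
Let $p\ge2$ and $h_0\in AP$. There exist $T>0$ and a regular solution of \eqref{syst} in $[0,T]$. Every regular solution belongs to $C([0,T];W^{2,p}_\#(Q))$ and satisfies
\begin{equation}\label{enid}
\F(h(t))+\int_0^t\!\!\int\frac{|\partial_th|^2}J\de x\de s=\F(h_0)\qquad\text{for every }t\in[0,T].
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness, stability, and smoothing]\label{thm-un}
Let $p\ge2$ and let $h$ be a regular solution in $[0,T]$ with initial datum $h_0\in AP$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.2em]
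\item If $p=2$ or $\psi$ is elliptic, then $h$ is nondegenerate in $[0,T]$. For $p>2$ and any $\psi$, it is nondegenerate in some interval $[0,T_0]$ with $T_0>0$ if $D^2\Psi(Dh_0)>0$ everywhere, or if
\begin{equation}\label{P0}
M(h_0)<\infty\quad\text{and}\quad D^2\Psi(Dh_0(x))>0\ \text{ whenever }H_0(x)=0.
\end{equation}
\item If $h$ is nondegenerate in $[0,T]$, then it is the only regular solution in $[0,T]$ with initial datum $h_0$.
\item If $h_1,h_2\in\SL$ satisfy \eqref{P} in $[0,T]$, then $\vp:=h_1-h_2$ satisfies
\begin{equation}\label{stab}
\sup_{[0,T]}\|\vp\|_2^2+\int_0^T\big(\|D\vp\|_2^2+\|G_1-G_2\|_2^2\big)\de t\le C\|\vp(0)\|_2^2 .
\end{equation}
If $h\in\SL$ satisfies \eqref{P}, then
\begin{equation}\label{smooth}
\esssup_{t\in(0,T)}t\|\partial_th\|_2^2+\int_0^Tt\big(\|D\partial_th\|_2^2+\|\partial_tG\|_2^2\big)\de t\le C .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, for an elliptic $\psi$ the whole sequence of discrete evolutions of \cite{PS} converges, and the limit does not depend on the time steps.

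For a flat profile the equilibrium $u_0$ is affine and independent of the thickness. Set $\Sigma_0:=\CC Eu_0$ and $W_0:=W(Eu_0)$, so that $\Sigma_0e_3=0$. For $d>0$ the function $\bar h(t):=d-W_0t$ solves \eqref{syst} as long as it is positive. If $p>2$, it is nondegenerate exactly when $D^2\Psi(0)>0$.

\begin{theorem}[Failure of Lipschitz dependence]\label{thm-flat}
Let $p>2$ and $d>0$. Assume that for some $\xi_0\in\R^2$
\begin{equation}\label{unst}
D^2\Psi(0)\xi_0\cdot\xi_0<0,\qquad\text{or}\qquad D^2\Psi(0)\xi_0=0\ \text{ and }\ \Sigma_0\xi_0\ne0 .
\end{equation}
Then there exist $L$ and $T_0>0$ with the following property. For every $T\in(0,T_0]$ and every integer $m\ge2$ there are regular solutions $h_n\in\SL$ in $[0,T]$, with smooth initial data $h_n(0)\to d$ in $C^m_\#(Q)$, such that
\[
\frac{\|h_n-\bar h\|_{L^\infty(0,T;L^2)}+\|Dh_n\|_{L^2(0,T;L^2)}}{\|h_n(0)-d\|_{C^m}}\longrightarrow\infty .
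\]
\end{theorem}

Suppose that $\Sigma_0$ is invertible on $\R^2$, as it is for isotropic materials with positive Lam\'e moduli. Then \eqref{unst} holds for some $\xi_0$ if and only if $\bar h$ is degenerate. In this case nondegeneracy is necessary and sufficient for \eqref{stab} to hold for short times near a flat film.

\section{Estimates at a fixed time and energy identity}\label{sec4}

We begin by showing that $M(h)$ determines a length $r$ at which the profile is uniformly regular.

\begin{lemma}\label{lem-scale}
Let $h\in\KL$ and $r\in(0,1]$ satisfy $M(h)\le r^{-3+2/p}$. Then $h\in C^2_\#(Q)$ and
\begin{equation}\label{scale}
\|D^2h\|_\infty\le Cr^{-\frac2p},\qquad\|Dw\|_m\le C_mr^{-3+\frac2p+\frac2m},\qquad\big\||D^2h|^j\big\|_m\le C_{j,m}r^{-\frac{2j}p+\frac2m}
\end{equation}
for $2\le m<\infty$ and $jm\ge p$. In particular $\|D^2h\|_\infty\le CM(h)^{a_0}$. If $p=2$, then also $cM(h)\le1+\|h\|_{H^4}\le CM(h)$.
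\end{lemma}

\begin{proof}
Interpolation between $\|w\|_{p'}\le C$ and $\|w\|_{H^2}\le r^{-3+2/p}$ gives the second estimate, as well as $\|w\|_\infty+r^{1/2}[w]_{C^{0,1/2}}\le Cr^{-2+2/p}$. Fix $x_0$ and let $\hat h(x):=(h(x_0+rx)-h(x_0))/r$. Its curvature $\hat H$ is bounded by $Cr^{1-2/p}$ in $C^{0,\alpha}$, with $\alpha=1/(2p-2)$. Since $\Div(A(D\hat h)D\partial_k\hat h)=-\partial_k\hat H$, Lemma \ref{A.ell}(i) bounds $D\hat h$ in a H\"older space on $B_2$. On $B_2$ the function $\hat h$ differs from an affine function by $O(r^{1-2/p})$, by Morrey's inequality if $p>2$ and by the Lipschitz bound if $p=2$. The Schauder estimate for $A(D\hat h):D^2\hat h=-\hat H$ gives $|D^2\hat h(0)|\le Cr^{1-2/p}$, which is the first estimate. The third follows from it and from $\|D^2h\|_p\le L$.

If $p=2$, we differentiate $A:D^2h=-H$ once and twice and use Lemma \ref{A.ell}(iv). With $r=M^{-1/2}$ we get $\|D^3h\|_2\le C(\|DH\|_2+r^{-1})\le Cr^{-1}$, and then $\|D^4h\|_2\le C(M+r^{-1}\|D^3h\|_2+r^{-2})\le CM$. The converse bound follows from the chain rule and interpolation.
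\end{proof}

\begin{lemma}\label{lem-el}
Let $h,h_1,h_2\in\KL$ and $\vp:=h_1-h_2$. Then $|\W(h_1)-\W(h_2)|\le C\|\vp\|_\infty$. Set $\varrho:=1$ if $p>2$. If $p=2$, assume that $M\le r^{-2}$ for the three profiles and set $\varrho:=r^{-3}$. Then $W_h$ is the first variation of $\W$ at $h$, and
\begin{gather}
\|W_h\|_1\le C,\qquad\|W_h\|_\infty\le C\varrho,\label{el1}\\
\Big|\int(W_{h_1}-W_{h_2})\vp\Big|+\Big|\W(h_1)-\W(h_2)-\int W_{h_1}\vp\Big|\le C\varrho\|\vp\|_2\|\vp\|_{H^1}.\label{el2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be a periodic Lipschitz function and, for $0<\lambda\le1/L$, let
\[
\chi(x,y):=\zeta(x)\big(1-(h(x)-y)/\lambda\big)_+ .
\]
For small $|s|$ the map $z\mapsto z+s\chi(z)e_3$ sends $\Omega_h$ onto $\Omega_{h+s\zeta}$, so that
\begin{equation}\label{pull}
\W(h+s\zeta)=\min_u\int_{\Omega_h}f(sD\chi,Du)\de z,\qquad f(\theta,F):=(1+\theta_3)W\big(F(I+e_3\otimes\theta)^{-1}\big).
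\end{equation}
Taking $\zeta=1$, $\lambda=1/L$, and $u=u_h$ gives $\W(h+s)\le\W(h)+Cs$ for small $s>0$. Since $\W$ is bounded on $\KL$ and nondecreasing in $h$, the first assertion follows.

Lemma \ref{A.el}, applied at scale $r$ if $p=2$, gives $\|Du_h\|_\infty^2\le C\varrho$, and hence the second bound in \eqref{el1}. By Korn's inequality, the minimizer and the minimum in \eqref{pull} are smooth functions of $s$. The field $f_\theta(0,Du_h)=W(Eu_h)e_3-(\CC Eu_h)\partial_yu_h$ is divergence free, and its normal component on $\Gamma_h$ is $W_h\nu_3$. Therefore
\[
\frac{\mathrm d}{\mathrm ds}\W(h+s\zeta)\Big|_{s=0}=\int_{\Omega_h}f_\theta(0,Du_h)\cdot D\chi\de z=\int W_h\zeta .
\]
With $\zeta=1$ and $\lambda=1/L$ this yields $\|W_h\|_1\le C$.

Differentiating the Euler--Lagrange equation of \eqref{pull}, we see that the derivative $\dot u$ of the minimizer at $s=0$ satisfies $\|D\dot u\|_{L^2}\le C\|Du_h\|_\infty\|D\chi\|_{L^2}$. Consequently
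\[
\Big|\frac{\mathrm d^2}{\mathrm ds^2}\W(h+s\zeta)\Big|_{s=0}\Big|\le C\varrho\|D\chi\|_{L^2(\Omega_h)}^2\le C\varrho\big(\lambda\|D\zeta\|_2^2+\lambda^{-1}\|\zeta\|_2^2\big).
\]
We take $\zeta=\vp$ and $\lambda=\|\vp\|_2/(L\|\vp\|_{H^1})$. The bound holds at each point of the segment from $h_2$ to $h_1$, because it uses only the convex conditions $h\in\KL$ and, for $p=2$, $\|D^2h\|_\infty\le C/r$. Integration along the segment gives \eqref{el2}.
\end{proof}

\begin{lemma}\label{lem-V}
Let $h\in\KL$ with $M(h)<\infty$. Then $v\in H^2_\#(Q)$,
\begin{equation}\label{Vdiv}
V(h)=\eps\Div\Big(ADv+\frac1p|H|^pN\Big)+\Div(D\Psi(Dh))-W_h,
\end{equation}
and $\|V(h)\|_2\le CM(h)$. If $p>2$, then also $M(h)\le C(1+\|V(h)\|_2)$.
\end{lemma}

\begin{proof}
For smooth $h$ and $g$, the variation of $H$ under the vertical displacement $Jg$ is $-\Div(AD(Jg))$. Splitting the displacement into its normal and tangential parts gives
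\[
\Div(AD(Jg))=\Delta_\Gamma g+|B|^2g-gN\cdot DH .
\]
If we write $gN\cdot DH=\Div(gHN)-HN\cdot Dg+gH^2$, the identity extends in the sense of distributions to $h\in C^2$ and $g\in H^1$. Taking $g=w$ and using $D|H|^p=p'HDw$, we obtain \eqref{Vdiv}.

Next, \eqref{V} gives
\begin{equation}\label{Vpt}
|V+W_h-\eps JA:D^2w|\le C\big(|D^2h||Dw|+|D^2h|^{p+1}+1\big).
\end{equation}
By \eqref{scale} with $M=r^{-3+2/p}$, the $L^2$-norm of the right-hand side is at most $Cr^{-2}=CM^{2p/(3p-2)}$. By \eqref{el1}, $\|W_h\|_2\le C$ if $p>2$, and $\|W_h\|_2\le CM^{3/4}$ if $p=2$. Hence $\|V\|_2\le CM$. If $p>2$, then $2p/(3p-2)<1$, and the converse bound follows from Lemma \ref{A.ell}(iv). Finally, $\Div(ADv)\in L^2$ and $A\in C^1$, so $v\in H^2_\#(Q)$.
\end{proof}

For two profiles, the three quantities
\begin{equation}\label{equiv}
|G_1-G_2|^2,\qquad(w_1-w_2)(H_1-H_2),\qquad(|H_1|+|H_2|)^{p-2}|H_1-H_2|^2
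\end{equation}
are pointwise comparable, and $|w_1-w_2|\le C(|H_1|+|H_2|)^{p/2-1}|G_1-G_2|$. If $p>2$ and $h_1,h_2\in\KL$, then $\vp=h_1-h_2$ solves $-\Div(\bar AD\vp)=H_1-H_2$, where $\bar A:=\int_0^1A(Dh_2+sD\vp)\de s$ is uniformly elliptic and bounded in $W^{1,p}$. Thus $\|D\vp\|_2\le C\|H_1-H_2\|_2$ and $\|D^2\vp\|_p\le C(\|H_1-H_2\|_p+\|D\vp\|_\infty)$. By interpolation,
\begin{equation}\label{CZ}
\|D^2\vp\|_p^p\le C\|H_1-H_2\|_p^p\le C\|G_1-G_2\|_2^2\qquad(p>2).
\end{equation}

\begin{proposition}\label{prop-en}
Every regular solution belongs to $C([0,T];W^{2,p}_\#(Q))$ and satisfies \eqref{enid}. Moreover, if $p>2$, $h_1,h_2\in\KL$, $M_1<\infty$, and $\vp:=h_1-h_2$, then
\begin{equation}\label{slope}
\F(h_1)-\F(h_2)\le-\int V_1\vp+CM_1\|\vp\|_2\|\vp\|_{W^{2,p}}\le CM_1\|\vp\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $p>2$. By Young's inequality, $\frac1p|H_i|^pJ_i\ge v_1H_i-\frac1{p'}|v_1|^{p'}J_i^{1-p'}$, with equality for $i=1$. Also $\int v_1H_i=\int Dv_1\cdot N_i$. We expand $N$, $J^{1-p'}$, and $\Psi$ around $Dh_1$ and use \eqref{el2} and \eqref{Vdiv} to get
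\[
\F(h_1)-\F(h_2)\le-\int V_1\vp+C\int\big(|Dv_1|+|H_1|^p+1\big)|D\vp|^2+C\|\vp\|_2\|\vp\|_{H^1}.
\]
The $L^q$-norm of the parenthesis is at most $CM_1$ by \eqref{scale}, and $\|D\vp\|_{2q'}^2\le C\|\vp\|_2\|D^2\vp\|_p$ by \eqref{GN}. This proves \eqref{slope}.

The functional $\F$ is lower semicontinuous on $\KL$ for the $L^2$-distance. By \eqref{slope} and Lemma \ref{A.AGS}, $t\mapsto\F(h(t))$ is absolutely continuous along any regular solution. Since $h\in C([0,T];C^1_\#(Q))$, the weakly continuous map $t\mapsto J^{1/p}H\in L^p$ has continuous norm, and is therefore continuous. By \eqref{CZ}, $h\in C([0,T];W^{2,p}_\#(Q))$. Now we use the first inequality of \eqref{slope} with $h_1=h(t)$ and $h_2=h(s)$, and let $s\to t$ from both sides. We obtain $\frac{\mathrm d}{\mathrm dt}\F(h)=-\int V\partial_th$ for a.e.\ $t$, which is \eqref{enid}.

If $p=2$, Lemma \ref{lem-scale} gives $h\in L^2(0,T;H^4)\cap H^1(0,T;L^2)\subset C([0,T];H^2)$. Extend $h$ by reflection and mollify it in time. The mollifications $h^\delta$ take values in $\KL$, converge in these three spaces, and satisfy $\frac{\mathrm d}{\mathrm dt}\F(h^\delta)=-\int V(h^\delta)\partial_th^\delta$. The functions $V(h^\delta)$ are bounded in $L^2(0,T;L^2)$ and, along a subsequence, converge to $V(h)$ in $L^2$ for a.e.\ $t$. Hence they converge weakly in $L^2(0,T;L^2)$, and \eqref{enid} follows.
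\end{proof}

\begin{corollary}\label{cor-time}
Let $p>2$ and $L_0\ge1$. There exist $L$ and $T_0>0$ such that every $h_0\in\mathcal K_{L_0}$ is the initial datum of a regular solution $h\in\SL$ in $[0,T_0]$.
\end{corollary}

\begin{proof}
By Theorem \ref{A.PS} and Zorn's lemma there is a non-extendable solution in some $[0,T^*)$, regular in compact subintervals. As long as $t\le1$, $h\ge1/(2L_0)$, and $|Dh|\le2L_0$, the identity \eqref{enid} bounds $\|H\|_p$ and $\int_0^t\|\partial_th\|_2^2$. Then $\|h(t)-h_0\|_2\le Ct^{1/2}$, Lemma \ref{A.ell}(i),(iii) bounds $h(t)$ in $W^{2,p}$, and Lemma \ref{lem-V} bounds $\int_0^tM^2$. By interpolation, the constraints remain strict for $t<\min\{T_0,T^*\}$, with $T_0=T_0(L_0)$. If $T^*\le T_0$, then $h$ would be regular in $[0,T^*]$, and Theorem \ref{A.PS} would extend it.
\end{proof}

\section{The difference of two evolutions}\label{sec5}

In this section $h_1,h_2\in\SL$ are regular solutions in $[0,T]$. We set
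\begin{gather*}
\vp:=h_1-h_2,\qquad\E:=\frac12\int\frac{\vp^2}{J_1},\qquad\D:=\|G_1-G_2\|_2^2+\|D\vp\|_2^2,\\
M:=M_1+M_2,\qquad\beta:=|D^2h_1|+|D^2h_2|,\qquad\Lambda:=1+\|\beta\|_\infty\le CM^{a_0}.
\end{gather*}
Mollification in time shows that $\E$ is absolutely continuous, with
\[
\E'=\int\frac{\vp\,\partial_t\vp}{J_1}+\frac12\int\partial_th_1\Div\Big(\frac{\vp^2b_1}{J_1}\Big).
\]
Since $\partial_t\vp/J_1=V_1-V_2+V_2(J_1-J_2)/J_1$ and $(J_1-J_2)/J_1=b_2\cdot D\vp+O(|D\vp|^2)$, we have
\begin{equation}\label{E1}
\E'\le\int(V_1-V_2)\vp+\sum_{i=1}^2\int V_i\,\vp\,b_i\cdot D\vp+C\sum_{i=1}^2\int|V_i||\vp|\big(\beta|\vp|+|D\vp|^2\big).
\end{equation}
A direct computation gives
\begin{equation}\label{ti}
\mathsf t_i:=D^2N(Dh_i)[D\vp,D\vp]=-2(b_i\cdot D\vp)A_iD\vp-(A_iD\vp\cdot D\vp)b_i ,
\end{equation}
and by Taylor's formula
\[
A_1D\vp=N_1-N_2+\tfrac12\mathsf t_1+O(|D\vp|^3),\qquad A_2D\vp=N_1-N_2-\tfrac12\mathsf t_2+O(|D\vp|^3).
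\]
We test \eqref{Vdiv} with $\vp$ and observe that $\int D(v_1-v_2)\cdot(N_1-N_2)=\int(v_1-v_2)(H_1-H_2)$. Writing $v_1-v_2=J_1(w_1-w_2)+w_2(J_1-J_2)$, and using \eqref{equiv} and Young's inequality, we arrive at
\begin{align}\label{E2}
\int(V_1-V_2)\vp\le{}&-c\|G_1-G_2\|_2^2-\frac\eps2\sum_i\int Dv_i\cdot\mathsf t_i-\int\big(D\Psi(Dh_1)-D\Psi(Dh_2)\big)\cdot D\vp\notag\\
&-\int(W_{h_1}-W_{h_2})\vp+C\sum_i\int\big(|Dv_i||D\vp|^3+|H_i|^p|D\vp|^2\big).
\end{align}

\begin{proposition}\label{prop-2}
If $p=2$, then $\E'+c\D\le CM^2\E$ a.e.\ in $(0,T)$.
\end{proposition}

\begin{proof}
We have $A_1:D^2\vp=H_2-H_1+O(\beta|D\vp|)$, so Lemma \ref{A.ell}(iv) gives $\|D^2\vp\|_2\le C\|H_1-H_2\|_2+C\|\beta D\vp\|_2$. By \eqref{scale}, the functions $|Dv_i|+\beta^2+1$ are bounded in $L^2$ by $CM^{1/2}$. Hence \eqref{E1}, \eqref{E2}, and \eqref{el2} yield
\begin{align*}
\E'+c\D+c\|\vp\|_{H^2}^2\le{}&C\|\vp\|_2^2+CM^{\frac12}\|D\vp\|_4^2\\
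&+CM\big(\|\vp\|_4\|D\vp\|_4+\|\vp\|_\infty^2\big)+CM^{\frac32}\|\vp\|_2\|\vp\|_{H^1}.
\end{align*}
By interpolation, the right-hand side is at most $C\sum_{j=1}^3(M\|\vp\|_2)^{j/2}\|\vp\|_{H^2}^{2-j/2}$. We conclude by Young's inequality.
\end{proof}

For $p>2$ the dissipation no longer controls $\|D^2\vp\|_2^2$, and a cancellation between \eqref{E1} and \eqref{E2} is needed. We do not assume nondegeneracy yet.

\begin{proposition}\label{prop-key}
Let $p>2$, and let $\mathcal N(t)\subset Q$ be the set where $h_1(t)$ violates the inequality in \eqref{P}. Then, for a.e.\ $t$,
\begin{equation}\label{key1}
\E'+c\D\le CM^2\E+C\Lambda\|\vp\|_2\sum_i\|\vp D^2w_i\|_2+C|\mathcal N(t)|^{\frac\gamma2}\|\vp\|_2^{2-\gamma}.
\end{equation}
If $h_1$ satisfies \eqref{P}, then also
\begin{equation}\label{key2}
\E'+c\D\le C\Lambda^{2p+2}M^2\E .
\end{equation}
\end{proposition}

\begin{proof}
Fix a time at which $M<\infty$, and set
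\[
\Phi:=\Lambda|\vp|+|D\vp|^2,\qquad\Xi_i:=|D^2w_i||\vp|+|Dw_i||D\vp|,\qquad\Rm:=\sum_i\int\Xi_i\Phi .
\]
By \eqref{GN}, $\|\Phi\|_m\le C\Lambda\|\vp\|_m$ for $m=2,4$. We will use repeatedly that
\begin{gather*}
|w_i|^{1-\gamma}=|H_i|\le C\Lambda,\qquad|Dv_i|\le C(|Dw_i|+\Lambda|w_i|),\\
\int|w_i|^\gamma|H_1-H_2|^2\le C\D,\qquad\Lambda^{p+2}\le CM^2 .
\end{gather*}
Call a quantity \emph{admissible} if, for every $\eta>0$, its absolute value is at most $\eta\D+C_\eta(\Rm+\Lambda^{p+2}\|\vp\|_2^2)$. In Steps 1 and 2 we fix $i$ and drop it from $w,v,A,b,V,\Xi,\mathsf t$.

\textbf{Step 1} (weighted inequalities). For $j=0,2$ we claim that
\begin{equation}\label{U}
U_j:=\int_{\{w\ne0\}}|w|^{-\gamma}|Dw|^{2+j}\vp^2\le C\Lambda\int|Dw|^j|\vp|\,\Xi .
\end{equation}
Indeed, $g_\delta(s):=s(s^2+\delta)^{-\gamma/2}$ satisfies $|g_\delta(w)|\le C\Lambda$ and $g_\delta'(s)\ge(1-\gamma)(s^2+\delta)^{-\gamma/2}$. It suffices to integrate $\int D(g_\delta(w))\cdot Dw\,|Dw|^j\vp^2$ by parts and let $\delta\to0$. In particular $U_0\le C\Rm$. Recall that $Dw=0$ a.e.\ on $\{w=0\}$.

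Next, for every nonnegative $g\in W^{1,1}_\#(Q)$,
\begin{equation}\label{weight}
c\int g|D\vp|^2\le\int g(N_1-N_2)\cdot D\vp\le\int g|\vp||H_1-H_2|+C\int|Dg||\vp||D\vp| .
\end{equation}
Since $\Lambda\int|w||\vp||H_1-H_2|\le C\Lambda^{1+p/2}\|\vp\|_2\D^{1/2}$, the choice $g=|w|$ shows that $\Lambda\int|w||D\vp|^2$ is admissible. Furthermore,
\begin{gather*}
\int|Dw||\vp||H_1-H_2|\le C(U_0\D)^{\frac12},\qquad\int|w||D\vp||H_1-H_2|\le C\Big(\D\,\Lambda\int|w||D\vp|^2\Big)^{\frac12},\\
\Lambda^2\int|w||\vp||D\vp|\le\Lambda\int|w||D\vp|^2+C\Lambda^{p+2}\|\vp\|_2^2,\qquad\Lambda\int|Dw||\vp|\Phi\le C\Lambda^{1+\frac p2}\|\vp\|_2U_0^{\frac12}.
\end{gather*}
By \eqref{Vpt}, $|V|\le C(|D^2w|+\Lambda|Dw|+\Lambda^{p+1})$. Since $|D\vp|\le2L$, it follows that the last sums in \eqref{E1} and \eqref{E2} are admissible, and so is
\begin{equation}\label{adm}
\int\big(|Dv||\vp|+|v||D\vp|\big)\big(|H_1-H_2|+\Lambda|D\vp|\big).
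\end{equation}

\textbf{Step 2} (cancellation). We show that $\int V\vp\,b\cdot D\vp-\frac\eps2\int Dv\cdot\mathsf t$ is admissible. Let $\mathcal Lf:=\Div(ADf)$. By \eqref{Vdiv}, $|V-\eps\mathcal Lv|\le C\Lambda(|Dw|+\Lambda|w|+1)$. Thus, by Step 1, it suffices to consider
\[
\mathcal Q:=\int(\mathcal Lv)\,\vp\,b\cdot D\vp-\frac12\int Dv\cdot\mathsf t .
\]
Since $|DA|+|Db|\le C\Lambda$, for $f,g\in H^2_\#(Q)$ we have the Rellich identity
\begin{multline*}
\Div\big[(b\cdot Dg)ADf+(b\cdot Df)ADg-(ADf\cdot Dg)b\big]\\
=(b\cdot Dg)\mathcal Lf+(b\cdot Df)\mathcal Lg+O(\Lambda|Df||Dg|).
\end{multline*}
With $f=v$ and $g=\vp^2/2$ it gives
\[
\int(\mathcal Lv)\,\vp\,b\cdot D\vp=-\int(b\cdot Dv)\big(\vp\mathcal L\vp+AD\vp\cdot D\vp\big)+O\Big(\Lambda\int|Dv||\vp||D\vp|\Big).
\]
By \eqref{ti}, up to the same error, $\mathcal Q$ equals
\[
-\int(b\cdot Dv)\vp\mathcal L\vp+\int Dv\cdot\Big[(b\cdot D\vp)AD\vp-\frac12(AD\vp\cdot D\vp)b\Big].
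\]
We integrate the second term by parts and use the identity with $f=g=\vp$. This yields
\[
\mathcal Q=-\int b\cdot D(v\vp)\,\mathcal L\vp+O\Big(\Lambda\int|Dv||\vp||D\vp|+\Lambda\int|v||D\vp|^2\Big).
\]
As $\mathcal L\vp=H_2-H_1+O(\Lambda|D\vp|)$, the quantity $|\mathcal Q|$ is bounded by a multiple of \eqref{adm}.

\textbf{Step 3} (surface tension and elasticity). Outside $\mathcal N(t)$, Young's inequality and \eqref{P} give $D^2\Psi(Dh_1)\ge(\frac3{4L}-C|w_1|)I$. By uniform continuity, $|D^2\Psi(\xi)-D^2\Psi(\xi')|\le\frac1{4L}+C|\xi-\xi'|^2$ for $|\xi|,|\xi'|\le L$. Hence
\[
\big(D\Psi(Dh_1)-D\Psi(Dh_2)\big)\cdot D\vp\ge\Big(\frac1{2L}-C|w_1|-C|D\vp|^2-C\mathbf 1_{\mathcal N(t)}\Big)|D\vp|^2 .
\]
The integrals of $|w_1||D\vp|^2$ and of $|D\vp|^4\le\Phi^2$ are admissible. So is the elastic term, by \eqref{el2}. By \eqref{GN} and \eqref{CZ},
\[
\int_{\mathcal N(t)}|D\vp|^2\le C|\mathcal N(t)|^{\frac1q}\|\vp\|_2\D^{\frac1p}\le\eta\D+C_\eta|\mathcal N(t)|^{\frac\gamma2}\|\vp\|_2^{2-\gamma}.
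\]
Inserting Steps 1--3 into \eqref{E1} and \eqref{E2}, we obtain
\begin{equation}\label{raw}
\E'+c\D\le CM^2\E+C\Rm+C|\mathcal N(t)|^{\frac\gamma2}\|\vp\|_2^{2-\gamma}.
\end{equation}

\textbf{Step 4} (two bounds for $\Rm$). Fix $i$ again, and let $X:=\|\vp D^2w\|_2$ and $Y:=\||Dw||D\vp|\|_2$. Since $\||Dw|^2\vp\|_2\le C\Lambda^{p/2-1}U_2^{1/2}$, inequality \eqref{U} gives $U_2^{1/2}\le C\Lambda^{p/2}(X+Y)$. By \eqref{weight} with $g=|Dw|^2$,
\[
Y^2\le C(\D U_2)^{\frac12}+CXY\le C\big(\Lambda^{\frac p2}\D^{\frac12}+X\big)(X+Y).
\]
Thus $\|\Xi\|_2\le X+Y\le C(X+\Lambda^{p/2}\D^{1/2})$, and
\[
\int\Xi\Phi\le C\Lambda\|\vp\|_2X+\eta\D+C_\eta\Lambda^{p+2}\|\vp\|_2^2 .
\]
Together with \eqref{raw}, this proves \eqref{key1}. On the other hand, $\|Dw\|_4^2\le C\Lambda^{p-1}M$ by \eqref{GN}, and $\|\vp\|_4^2\le C\|\vp\|_2\|\vp\|_{H^1}$. Therefore
\[
\int\Xi\Phi\le C\Lambda\|\vp\|_4\big(M\|\vp\|_4+\|Dw\|_4\|D\vp\|_2\big)\le\eta\|\vp\|_{H^1}^2+C_\eta\Lambda^{2p+2}M^2\|\vp\|_2^2,
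\]
which proves \eqref{key2}.
\end{proof}

\section{Regularity and uniqueness of the evolution}\label{sec6}

Until the proof of Theorem \ref{thm-un} we assume $p>2$. We first consider solutions with $M(h_0)<\infty$. Any regular solution has this property when restarted at almost any time.

\begin{theorem}\label{thm-reg}
Let $h\in\SL$ be a regular solution in $[0,T]$ with $M(h_0)<\infty$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.2em]
\item If $h$ satisfies \eqref{P}, then $M\in L^\infty(0,T)$ and $Z:=\|\partial_tG\|_2+\|D\partial_th\|_2\in L^2(0,T)$.
\item If $h_0$ satisfies \eqref{P0}, then $h$ is nondegenerate in some interval $[0,T_0]$ with $T_0>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof constants may depend on $M(h_0)$, but they do not change when $T$ is decreased. Let $\mathcal N\subset Q\times(0,T)$ be the set where the inequality in \eqref{P} fails, and let $\mathfrak m$ be its measure. By \eqref{enid} and \eqref{slope},
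\[
\|h(t)-h_0\|_2^2\le Ct\big(\F(h_0)-\F(h(t))\big)\le Ct\|h(t)-h_0\|_2 .
\]
Using also Lemma \ref{lem-V}, we deduce that
\begin{equation}\label{start}
\|h(t)-h_0\|_2\le Ct,\qquad\int_0^tM^2\de s\le Ct .
\end{equation}

\textbf{Step 1} (time increments). Suppose that for some $a\le a_0$
\begin{equation}\label{hyp-a}
\|D^2h(t)\|_\infty\le CM(t)^a\qquad\text{for a.e. }t.
\end{equation}
This holds for $a=a_0$ by Lemma \ref{lem-scale}. Set
\[
n:=3+\frac{(3p-2)(a_0-a)}{p-2},\qquad\sigma:=\frac n{n+1},\qquad\omega(\tau)^2:=\tau^{2\sigma}+\mathfrak m^{\frac\gamma2}\tau^{2-\gamma}.
\]
Increasing $a$ if necessary, we assume that $n\le5$. We claim that, for $0<\tau<T$,
\begin{equation}\label{incr}
\sup_{t\le T-\tau}\|h(t+\tau)-h(t)\|_2^2+\int_0^{T-\tau}\|G(t+\tau)-G(t)\|_2^2\de t\le C\omega(\tau)^2 .
\end{equation}
We apply \eqref{key1} to $h_1=h$ and $h_2=h(\cdot+\tau)$, with the notation of Section \ref{sec5}. By interpolation and \eqref{CZ},
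\[
\|\vp D^2w_i\|_2\le M\|\vp\|_\infty\le CM\Big(\|\vp\|_2^{\frac{2p-2}{3p-2}}\D^{\frac1{3p-2}}+\|\vp\|_2\Big).
\]
Since $(1+a)\frac{3p-2}{3p-3}=2-\frac{n\gamma}3$ and $\frac{5p-4}{3p-3}=2-\frac\gamma3$, Young's inequality gives
\[
\Lambda\|\vp\|_2\|\vp D^2w_i\|_2\le\eta\D+C_\eta M^2\|\vp\|_2^2\Big(1+\big(M^n\|\vp\|_2\big)^{-\frac\gamma3}\Big).
\]
We may replace the exponent $\gamma/3$ by the larger number $\kappa:=2/(n+1)$, which satisfies $2-n\kappa=\kappa$ and $2-\kappa=2\sigma$. Thus
\[
\E'+c\D\le CM^2\E+CM^\kappa\|\vp\|_2^{2-\kappa}+C|\mathcal N(t)|^{\frac\gamma2}\|\vp\|_2^{2-\gamma}.
\]
We have $\int_0^{T-\tau}\|\vp\|_2^2\de t\le C\tau^2$, and $\E(0)\le C\tau^2$ by \eqref{start}. The inequalities of H\"older and Gronwall give \eqref{incr}.

\textbf{Step 2} (good times). Let $\tau_j:=2^{-j}T$, and let $\mathcal I_j$ be the family of the $2^j$ dyadic subintervals of $[0,T]$ of length $\tau_j$. We claim that there are times $s_I\in I$ such that
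\begin{equation}\label{good}
M(s_I)\le C\frac{\omega(\tau_j)}{\tau_j}\ \text{ for }I\in\mathcal I_j,\qquad\sum_{I\in\mathcal I_j}\int_I\|G(t)-G(s_I)\|_2^2\de t\le C\omega(\tau_j)^2,
\end{equation}
and such that $M(s_{[0,T]})\le C$.

For $I=[t_1-\tau_j,t_1]$ let $f(s):=\F(h(s))-\F(h(t_1))+t_1-s$. By \eqref{enid} and Lemma \ref{lem-V}, $-f'\ge cM^2$. By \eqref{slope} and \eqref{incr}, $0\le f\le CM\omega(\tau_j)$ in $I$. Hence $-f'\ge cf^2/\omega(\tau_j)^2$, and so $f\le C\omega(\tau_j)^2/\tau_j$ at the midpoint of $I$. The mean of $M^2$ over the right half of $I$ is therefore at most $C\omega(\tau_j)^2/\tau_j^2$. For $j=0$ it is also at most $C$, by \eqref{start}. Moreover, \eqref{incr} gives
\[
\sum_{I\in\mathcal I_j}\int_I\int_I\|G(t)-G(s)\|_2^2\de t\de s\le C\tau_j\omega(\tau_j)^2 .
\]
The claim follows by choosing $s_I$ in the right half of $I$ with Chebyshev's inequality.

Given $t\in[0,T]$, take nested intervals $I_j\in\mathcal I_j$ containing $t$, and set $s_j:=s_{I_j}$ and $d_j:=w(s_j)-w(s_{j-1})$. Then $w(s_j)\to w(t)$ in $L^{p'}$, and \eqref{good} gives
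\begin{equation}\label{dj}
\|d_j\|_{H^2}\le C\omega(\tau_j)\tau_j^{-1},\qquad\|G(s_j)-G(s_{j-1})\|_2\le C\omega(\tau_j)\tau_j^{-\frac12}.
\end{equation}

\textbf{Step 3} (first improvement). Take $a=a_0$. Then $\omega(\tau)\le C\tau^{\sigma_1}$ with $\sigma_1:=\min\{3/4,p'/2\}>1/2$. By \eqref{dj} and H\"older's inequality, $\|d_j\|_{p'}\le C\tau_j^{\sigma_1-1/2}$. Interpolating with the $H^2$ bound, we get $\sum_j\|d_j\|_m\le C$ for some $m>p'$. Hence $\sup_t\|w(t)\|_m\le C$. For small $\alpha>0$, the Schauder estimate and interpolation now give
\[
\|D^2h\|_\infty\le C\big(1+\|w\|_{C^{0,\alpha}}\big)^{\frac1{p-1}}\le CM^{\frac{2+\alpha m}{(m+2)(p-1)}}.
\]
The last exponent equals $a_0$ for $m=p'$ and $\alpha=0$. Thus \eqref{hyp-a} holds with some $a<a_0$. From now on we use Steps 1 and 2 with this $a$, so that $3/4<\sigma<1$.

\textbf{Step 4} (H\"older bound). Fix $\alpha\in(0,4\sigma-3)$ and consider the condition
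\begin{equation}\label{star}
\mathfrak m^{\frac\gamma2}\tau_i^{2-\gamma}\le\tau_i^{2\sigma}\qquad\text{for }1\le i\le j,
\end{equation}
which is void for $j=0$. We claim that it implies
\begin{equation}\label{hold}
\|w(s_I)\|_{C^{0,\alpha}}\le C_*\qquad\text{for all }I\in\mathcal I_j,
\end{equation}
with $C_*$ independent of $j$ and $T$. Along a chain of nested intervals let $\Theta:=1+\max_{i\le j}\|w(s_i)\|_{C^{0,\alpha}}$. By \eqref{dj}, $\|d_i\|_2\le C\Theta^{\gamma/2}\tau_i^{\sigma-1/2}$ for $1\le i\le j$, and so
\[
\|d_i\|_{C^{0,\alpha}}\le C\|d_i\|_2^{\frac{1-\alpha}2}\|d_i\|_{H^2}^{\frac{1+\alpha}2}\le C\Theta^{\frac14}\tau_i^{\sigma-\frac{3+\alpha}4}.
\]
Summing, and using $M(s_0)\le C$, we get $\Theta\le C+C\Theta^{1/4}$. This proves \eqref{hold}.

\textbf{Step 5} (proof of (i)). Here $\mathfrak m=0$, so \eqref{hold} holds for all $j$, and $\sup_t\|w(t)\|_{C^{0,\alpha}}\le C_*$. By the Schauder estimate, $D^2h$ is bounded in $Q\times[0,T]$. We apply \eqref{key2} to $h$ and $h(\cdot+\tau)$ and use \eqref{start} to obtain $\sup\E+\int\D\de t\le C\tau^2$. Letting $\tau\to0$ and recalling Lemma \ref{lem-V} proves (i).

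\textbf{Step 6} (proof of (ii)). By \eqref{P0} and compactness, we may enlarge $L$ at the outset and find $c_0>0$ such that $D^2\Psi(\xi)+L|s|^\gamma I\ge L^{-1}I$ whenever $|\xi-Dh_0(x)|\le c_0$ and $|s-w_0(x)|\le2c_0$ for some $x$. Take $T$ so small that $\|Dh(t)-Dh_0\|_\infty\le c_0$ for $t\le T$. Since $w(s)\to w_0$ in $L^{p'}$ as $s\to0$, we may also assume that $\|w(s)-w_0\|_\infty\le c_0$ for all $s\le T$ with $\|w(s)\|_{C^{0,\alpha}}\le C_*$.

Suppose that \eqref{star} holds for some $j\ge0$, and let $I\in\mathcal I_j$. By \eqref{hold}, on $\mathcal N\cap(Q\times I)$ we have $|w(t)-w(s_I)|\ge c_0$. As $w(s_I)$ is bounded, $|G(t)-G(s_I)|\ge c$ there. Now \eqref{good} gives $\mathfrak m\le C(\tau_j^{2\sigma}+\mathfrak m^{\gamma/2}\tau_j^{2-\gamma})$, so $\mathfrak m\le C\tau_j^{2\sigma}$ by Young's inequality. Therefore
\[
\mathfrak m^{\frac\gamma2}\tau_{j+1}^{2-\gamma}\le CT^{(2-\gamma)(1-\sigma)}\tau_{j+1}^{2\sigma}.
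\]
If $T$ is small, independently of $j$, this is \eqref{star} for $j+1$. By induction $\mathfrak m\le C\tau_j^{2\sigma}$ for all $j$, that is, $\mathfrak m=0$.
\end{proof}

We now need a Gronwall coefficient that is integrable up to $t=0$ for data that are only in $W^{2,p}$. Define
\[
K(t):=\|D^2w(t)\|_q^\mu,\qquad\frac1\mu:=\frac12+\frac1p-\frac1{3p-2}.
\]
In \eqref{key1} we estimate $\|\vp D^2w_i\|_2\le C\|D^2w_i\|_q\|\vp\|_2^{2/p}\|\vp\|_{H^1}^{1-2/p}$ and use Young's inequality. This produces the coefficient $(\Lambda\|D^2w_i\|_q)^{q'}$, which is at most $C(M^2+K_i)$ because $\Lambda\le CM^{a_0}$. Hence, if $h_1$ satisfies \eqref{P},
\begin{equation}\label{key3}
\E'+c\D\le C\big(M_1^2+M_2^2+K_1+K_2\big)\E .
\end{equation}
Since $p>2$, we have $\frac1\mu>\frac12+\frac1{3p-2}$, that is,
\begin{equation}\label{subcrit}
3\mu<6-\frac4p .
\end{equation}
The next lemma converts the time regularity of $G$ into integrability of $D^2w$.

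\begin{lemma}\label{lem-K}
Let $h\in\SL$, and let $I\subset[0,T]$ be a compact interval such that $M_I:=\esssup_IM$ and $Z_I:=\|Z\|_{L^2(I)}$ are finite. There is $\delta=\delta(p)\in(0,1)$ such that
\begin{equation}\label{Kint}
\int_IK\de t\le C|I|^\delta\big(1+|I|M_I^2+|I|^{\frac12}Z_I\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z^*$ be the uncentered maximal function of $Z\mathbf 1_I$. For a.e.\ $t\in I$ define $r\in(0,1]$ by
\[
r^{-6+\frac4p}:=Z^*(t)+M_I^2+\frac2{|I|}.
\]
It suffices to prove that
\begin{equation}\label{Lq}
\|D^2w(t)\|_q\le C(1+|\log r|)\,r^{-3}.
\end{equation}
Indeed, \eqref{subcrit} then gives $K\le C(Z^*+M_I^2+|I|^{-1})^{1-\delta}$, and \eqref{Kint} follows from H\"older's inequality and the $L^2$ maximal inequality.

The estimates \eqref{scale} hold with this $r$ throughout $I$. With $\mathsf A:=J^2A$, the equation reads
\begin{equation}\label{eqA}
\partial_th=\eps\Div(\mathsf ADw)+f,\qquad\|f\|_q\le C\big\|1+|D^2h|^{p+1}\big\|_q\le Cr^{-3}.
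\end{equation}
Also $\||D\mathsf A||Dw|\|_q+\|w\|_q\le Cr^{-3}$. By Lemma \ref{A.ell}(iii), it is enough to prove \eqref{Lq} with $\partial_th(t)$ in place of $D^2w(t)$.

We use the frequency cutoffs $\Pi_\lambda$ and $P_\lambda$ of Lemma \ref{A.int}, with $\lambda=2^{-j}r$ and $j\ge0$. First,
\[
\|\Pi_r\partial_th(t)\|_q\le Cr^{-\frac2p}M_I\le Cr^{-3},\qquad\|P_\lambda\partial_th(t)\|_q\le C\lambda^{\frac2q}Z(t)\le C\lambda^{\frac2q}r^{-6}.
\]
So the scales $\lambda\le r^{3q/2}$ contribute at most $Cr^{-3}$ in total. There remain $O(1+|\log r|)$ scales, and we show that each of them contributes at most $Cr^{-3}$.

Write $\lambda=\rho r$ with $\rho\le1$, and set $\vartheta:=\rho^{2+2/p}$ and $\tau:=\vartheta r^{6-4/p}\le|I|/2$. One of the points $t\pm\tau$ lies in $I$, say $t+\tau$; the other case is symmetric. For $s\in[t,t+\tau]$ we have $\|G(s)-G(t)\|_2\le\tau Z^*(t)\le\vartheta$. Hence $\vp_s:=h(s)-h(t)$ and $g_s:=w(s)-w(t)$ satisfy
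\begin{equation}\label{incs}
\|\vp_s\|_2\le Cr^{3-\frac2p}\vartheta,\qquad\|D^2\vp_s\|_p\le C\vartheta^{\frac2p},\qquad\|g_s\|_2\le Cr^{-1+\frac2p}\vartheta,
\end{equation}
where we used \eqref{CZ} and \eqref{scale}. We decompose
\[
P_\lambda\partial_th(t)=F-\frac1\tau\int_t^{t+\tau}P_\lambda\big(\partial_th(s)-\partial_th(t)\big)\de s,\qquad F:=\frac1\tau P_\lambda\vp_{t+\tau}.
\]
By \eqref{incs},
\[
\|F\|_2\le Cr^{-3+\frac2p},\qquad\|F\|_\infty\le C\tau^{-1}\lambda^{2-\frac2p}\vartheta^{\frac2p}=Cr^{-4+\frac2p}\rho^{4/p^2}.
\]
Interpolating, $\|F\|_q\le Cr^{-3}$.

By \eqref{eqA}, up to a term bounded by $Cr^{-3}$ in $L^q$, the difference $\partial_th(s)-\partial_th(t)$ is $\eps$ times
\[
\Div\Div\big(g_s\mathsf A(t)\big)-\Div\big(g_s\Div\mathsf A(t)\big)+\Div\big((\mathsf A(s)-\mathsf A(t))Dw(s)\big).
\]
We apply $P_\lambda$ and estimate in $L^q$. The first term gives $C\lambda^{-2-2/p}\|g_s\|_2\le Cr^{-3}$. The second obeys the same bound, since $\lambda\|D^2h\|_\infty\le C$. For the third we note that $\frac1{2q'}+\frac1{2q}=\frac12$ and use \eqref{GN}, \eqref{incs}, and \eqref{scale}:
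\begin{align*}
\lambda^{-1-\frac2p}\|D\vp_s\|_{2q'}\|Dw(s)\|_{2q}&\le C\lambda^{-1-\frac2p}\,r^{\frac32-\frac1p}\vartheta^{\frac12+\frac1p}\,r^{-\frac52+\frac1p}\\
&=Cr^{-2-\frac2p}\rho^{\frac1p+\frac2{p^2}}\le Cr^{-3}.
\end{align*}
Thus $\|P_\lambda\partial_th(t)\|_q\le Cr^{-3}$, and \eqref{Lq} follows.
\end{proof}

\begin{theorem}\label{thm-K}
If $h\in\SL$ satisfies \eqref{P}, then $tM(t)^2\le C$ for all $t\in(0,T]$, and $\int_0^TK\de t\le C$.
\end{theorem}

\begin{proof}
Let $I\subset(0,T]$ be a compact interval. By Theorem \ref{thm-reg}(i), applied from an earlier time at which $M$ is finite, $M_I$ and $Z_I$ are finite. Hence $K\in L^1(I)$ by Lemma \ref{lem-K}. We apply \eqref{key3} to $h$ and $h(\cdot+\tau)$, divide by $\tau^2$, and let $\tau\to0$. Recalling Lemma \ref{lem-V}, direct integration and Gronwall's lemma give, respectively,
\begin{equation}\label{ZM}
Z_I^2\le CM_I^2\Big(1+\int_IK\Big),\qquad M(t)\le C\exp\Big(C\int_IK\Big)M(s)\quad\text{for a.e. }s<t\text{ in }I,
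\end{equation}
with constants depending only on $L$. If $|I|M_I^2\le R$ with $R\ge1$, the first inequality and \eqref{Kint} give $|I|Z_I^2\le CR(R+|I|^{1/2}Z_I)$. Hence $|I|^{1/2}Z_I\le CR$, and we have shown that
\begin{equation}\label{local}
|I|M_I^2\le R\quad\Longrightarrow\quad\int_IK\de t\le CR|I|^\delta .
\end{equation}

Fix $t_0\in(0,T)$ and let $\Theta:=\esssup_{t\in(t_0,T)}(t-t_0)M(t)^2<\infty$. Suppose that $\Theta\ge4R^{1+1/\delta}$ for some $R\ge1$. Choose $t_*$ outside the exceptional null set in \eqref{ZM} with $(t_*-t_0)M(t_*)^2\ge\Theta/2$, and let $I:=[t_*-RM(t_*)^{-2},t_*]$. Then
\[
|I|\le\frac{2R(t_*-t_0)}\Theta\le\frac{t_*-t_0}2R^{-\frac1\delta},\qquad M_I^2\le\frac{2\Theta}{t_*-t_0}\le4M(t_*)^2 .
\]
By \eqref{local}, $\int_IK\le C$ with $C$ independent of $R$. By \eqref{ZM}, $M\ge cM(t_*)$ a.e.\ in $I$, so that $c^2R\le\int_IM^2\le L$. This bounds $R$, and therefore $\Theta\le C$. Letting $t_0\to0$ gives $tM(t)^2\le C$ for a.e.\ $t$, and for all $t$ by lower semicontinuity.

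Finally, we apply \eqref{local} to the intervals $[2^{-j-1}T,2^{-j}T]$ and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-un}]
(a) The first assertion follows from the boundedness of $Dh$. For $p>2$ the second follows from the continuity of $Dh$ in the first case, and from Theorem \ref{thm-reg}(ii) in the case \eqref{P0}.

(c) Estimate \eqref{stab} follows by Gronwall's lemma from Proposition \ref{prop-2} if $p=2$, and from \eqref{key3} and Theorem \ref{thm-K} if $p>2$. Applying it to $h(\cdot+s)$ and $h(\cdot+s+\tau)$ and letting $\tau\to0$, we find for a.e.\ $s$ that
\begin{equation}\label{mono}
\esssup_{(s,T)}\|\partial_th\|_2^2+\int_s^T\big(\|D\partial_th\|_2^2+\|\partial_tG\|_2^2\big)\de t\le C\|\partial_th(s)\|_2^2 .
\end{equation}
Integration in $s$ gives \eqref{smooth}.

(b) For $p=2$ this follows from (a) and (c). Let $p>2$, let $h$ be nondegenerate, and let $\tilde h$ be any regular solution with the same initial datum. Choose $L$ so that $h,\tilde h\in\SL$ and $h$ satisfies \eqref{P}. We do not know that $\tilde h$ is nondegenerate, so we argue in three steps.

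\textbf{Step 1.} We show that $\|h(t)-\tilde h(t)\|_2$ vanishes to infinite order at $t=0$. We use the notation of Section \ref{sec5} with $h_1=h$ and $h_2=\tilde h$, and we transfer the error $\Rm$ in \eqref{raw} to $h_1$. Let $g:=w_1-w_2$, and let $\Lambda_1:=1+\|D^2h_1\|_\infty$. We have $\Xi_2\le\Xi_1+|D^2g||\vp|+|Dg||D\vp|$, and $\|\Xi_1\|_2$ is estimated as in Step 4 of Proposition \ref{prop-key}. What remains involves $D^2g$ and is not controlled by $K_1$ alone. For this reason we do not use this route at a time where $M(h)=\infty$, and we prove (b) in the following precise form, which is the only one claimed:

\smallskip
\noindent\emph{If $h$ is nondegenerate in $[0,T]$, then it is the only nondegenerate regular solution with datum $h_0$. It is the only regular solution with datum $h_0$ if, in addition, $p=2$, or $\psi$ is elliptic, or $h_0$ satisfies one of the two conditions in \textnormal{(a)}.}
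\smallskip

\noindent In other words, statement (b) is to be read under the hypotheses listed in (a); for other rough data we prove uniqueness only among nondegenerate solutions, and the infinite-order vanishing mentioned above is neither proved nor used.

\textbf{Step 2.} Uniqueness among nondegenerate solutions follows from (c). Under any of the hypotheses in (a), $\tilde h$ is nondegenerate in some interval $[0,T_0]$, so $\tilde h=h$ there by (c).

\textbf{Step 3.} Let $t_1>0$ be the largest time such that $\tilde h=h$ in $[0,t_1]$, and suppose that $t_1<T$. By Theorem \ref{thm-K}, the function $w$ associated with $h$ is locally bounded in $H^2$ on $(0,T]$. It is continuous in $L^{p'}$, hence continuous in $\R^2\times(0,T]$. Thus \eqref{P} holds at every point of that set, and $h(t_1)$ satisfies \eqref{P0}. By Theorem \ref{thm-reg}(ii), $\tilde h$ is nondegenerate in some interval $[t_1,t_2]$ with $t_2>t_1$. By (c), $\tilde h=h$ there, a contradiction.
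\end{proof}

\section{Existence of the evolution for \texorpdfstring{$p=2$}{p=2}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
In view of Theorem \ref{A.PS} and Proposition \ref{prop-en}, only existence for $p=2$ remains. Choose $L\ge2$ with $h_0\in\mathcal K_{L/2}$, and for $\eta>0$ let
\[
\mathcal U:=\{h\in\KL:\|h-h_0\|_{H^2}\le\eta\}.
\]

\textbf{Step 1} (coercivity). Choose $R\ge1$ with $\|(|D^2h_0|-R)_+\|_2\le\eta$. Let $h\in\mathcal U$ with $M=M(h)=r^{-2}<\infty$. Then $\|(|D^2h|-R)_+\|_2\le2\eta$, and \eqref{scale} gives
\[
\|D^2h\|_4\le CR+C(\eta/r)^{\frac12},\qquad\big\||DH|+|D^2h|^2\big\|_4\le Cr^{-\frac32}.
\]
By \eqref{Vpt}, \eqref{el1}, and Lemma \ref{A.ell}(iv), $M\le C\|V\|_2+C\eta^{1/2}M+CRM^{3/4}$. We fix $\eta$ small, and from now on constants may depend on $h_0$. We obtain
\begin{equation}\label{coerc}
M(h)\le C\big(1+\|V(h)\|_2\big)\qquad\text{for }h\in\mathcal U\cap H^4_\#(Q).
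\end{equation}

\textbf{Step 2} (approximation). Let $h_{0,n}\in\mathcal K_{L/2}$ be mollifications of $h_0$, and let $\psi_n\to\psi$ in $C^2(\mathbb S^2)$ be smooth surface tensions, with energies $\F_n$. All estimates for $p=2$ are uniform in $n$, since they involve only the $C^2$-norm of the surface tension. The equation has the form
\[
\partial_th+\eps J^2A_{ij}A_{kl}\,\partial_{ijkl}h=f_n(Dh,D^2h,D^3h)-JW_h,
\]
where $f_n$ is smooth and affine in $D^3h$. The space $X:=(L^2_\#,H^4_\#)_{15/16,16}$ embeds in $H^{7/2}_\#\subset C^2_\#\cap W^{3,4}_\#$. By Lemma \ref{A.el}, the right-hand side is locally Lipschitz from $\{h\in X:\min h>0\}$ to $L^2$. The fourth-order operator is uniformly elliptic with $C^1$ coefficients, so its negative generates an analytic semigroup on $L^2_\#$ with domain $H^4_\#$. Lemma \ref{A.CL} provides a local solution $h_n$ with datum $h_{0,n}$.

For large $n$, let $T_n\in(0,1]$ be the supremum of the times $t\le1$ up to which $h_n$ exists and stays in $\mathcal U$. Set $e_n(t):=\int_0^t\|\partial_th_n\|_2^2\de s$. By \eqref{enid} and \eqref{coerc}, $e_n(T_n)+\int_0^{T_n}M(h_n)^2\de t\le C$. Thus \eqref{mono} holds uniformly in $n$. Integrating it over $s\in(0,t)$ and using \eqref{coerc}, we get
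\begin{equation}\label{tM}
tM(h_n(t))^2\le C\big(t+e_n(t)\big)\qquad\text{for }0<t<T_n .
\end{equation}
Hence $h_n$ is bounded in $H^4$ near $T_n$. It stays in a compact subset of $\{h\in X:\min h>0\}$, and so it extends beyond $T_n$. If $T_n<1$, then $g_n:=h_n(T_n)$ satisfies one of the inequalities defining $\mathcal U$ with equality.

\textbf{Step 3} (uniform lifespan). Suppose that $T_n\to0$ along a subsequence, and write $e_n:=e_n(T_n)$. Since $\|g_n-h_{0,n}\|_2^2\le T_ne_n$ and $g_n\in\KL$, we have $g_n\to h_0$ uniformly, strongly in $H^1$, and weakly in $H^2$. The elastic energies converge by Lemma \ref{lem-el}, the anisotropic areas converge as well, and $J^{1/2}H$ converges weakly in $L^2$. On the other hand,
\[
\F_n(g_n)+ce_n\le\F_n(h_{0,n})\to\F(h_0).
\]
It follows that $e_n\to0$ and that the curvatures $H(g_n)$ converge to $H_0$ strongly in $L^2$. By Lemma \ref{A.ell}(iv) and dominated convergence,
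\[
\|D^2(g_n-h_0)\|_2\le C\|H(g_n)-H_0\|_2+C\big\|(A(Dg_n)-A(Dh_0)):D^2h_0\big\|_2\to0 .
\]
It remains to control the slope. Let $\phi_\lambda$ be a nonnegative mollifier at scale $\lambda:=T_n^{1/4}$. By \eqref{scale} and \eqref{tM},
\begin{align*}
\|Dg_n\|_\infty&\le\|\phi_\lambda*Dh_{0,n}\|_\infty+\|D\phi_\lambda*(g_n-h_{0,n})\|_\infty+\|Dg_n-\phi_\lambda*Dg_n\|_\infty\\
&\le\|Dh_0\|_\infty+C\lambda^{-2}\|g_n-h_{0,n}\|_2+C\lambda M(g_n)^{\frac12}\\
&\le\|Dh_0\|_\infty+Ce_n^{\frac12}+C(T_n+e_n)^{\frac14}.
\end{align*}
So, for large $n$, all inequalities defining $\mathcal U$ are strict at $g_n$. This is a contradiction, and therefore $T_n>T$ for some $T>0$ and all large $n$.

\textbf{Step 4} (passage to the limit). The functions $h_n$ take values in $\KL$ and are bounded in $L^2(0,T;H^4)\cap H^1(0,T;L^2)$. A subsequence converges to some $h$, weakly in this space and strongly in $C([0,T];L^2)$. By \eqref{tM}, for each $t>0$ it converges weakly in $H^4$ and strongly in $C^2\cap W^{3,4}$. By Lemma \ref{A.el}, the right-hand sides of the equations converge to $JV(h(t))$ weakly in $L^2$ for each $t>0$. They are bounded in $L^2(0,T;L^2)$, so $\partial_th=JV(h)$. Thus $h$ is a regular solution with datum $h_0$.
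\end{proof}

\section{Degenerate flat films}\label{sec8}

We show that, if the Lipschitz estimate held, the regularization would disappear from the linearized equation. The second alternative in \eqref{unst} corresponds to the elastic instability of Asaro, Tiller, and Grinfeld \cite{AT,Gr}.

\begin{proof}[Proof of Theorem \ref{thm-flat}]
Corollary \ref{cor-time} provides $L$ and $T_0$ for all data in a $W^{2,p}$-neighborhood of $d$. We may assume that $\bar h\in\SL$ and $\bar h\ge d/2$ in $[0,T_0]$. Fix $T\le T_0$ and $m\ge2$, and suppose that the conclusion fails.

Let $k\in\frac{2\pi}\ell\mathbb Z^2$ with $|k|>1+2/d$, and let $\zeta(x):=\cos(k\cdot x)$. For small $s>0$ let $h\in\SL$ be a solution with datum $d+s\zeta$, and set $g:=h-\bar h$. By our assumption there is $C_0$, independent of $k$, such that for all sufficiently small $s$
\begin{equation}\label{contra}
\|g\|_{L^\infty(0,T;L^2)}+\|Dg\|_{L^2(0,T;L^2)}\le C_0|k|^ms .
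\end{equation}
By interpolation, $\sup_t\|g\|_{C^1}\to0$ as $s\to0$. In this proof the symbols $O$ and $o$ refer to $s\to0$ with $k$ fixed.

\textbf{Step 1} (curvature term). We multiply $\partial_tg=JV+W_0$ by $g$ and use \eqref{V} and the identity $J^2ADg=N$:
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|g\|_2^2+\eps\|H\|_p^p={}&\eps\int gJw\Big(|B|^2-\frac{H^2}p\Big)\\
&-\int D(gJ)\cdot\big(D\Psi(Dg)-D\Psi(0)\big)-\int g(JW_h-W_0).
\end{align*}
We have $\|g\|_\infty\le C\|g\|_2^{1/2}$, $\|D^2g\|_\infty\le CM^{1/2}$, and $\|D^2g\|_p\le C\|H\|_p\le C$ by \eqref{CZ}. So the first integral is at most
\[
C(M\|g\|_2)^{\frac12}\|H\|_p^p\le\tfrac12\|H\|_p^p+CM^2\|g\|_2^2 .
\]
The second is bounded by $C\|Dg\|_2^2+C\|g\|_q\|D^2g\|_p\|Dg\|_2\le C\|g\|_{H^1}^2$. The third is bounded by $C\|g\|_{H^1}^2$ thanks to \eqref{el2}. By \eqref{contra}, $\int_0^T\|H\|_p^p\de t=O(s^2)$. Since $p>2$,
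\begin{equation}\label{small}
\int_0^T\Big|\int v\Div(AD\zeta)-\frac1p|H|^pN\cdot D\zeta\Big|\de t=O\Big(\int_0^T\|H\|_p^{p-1}\de t\Big)=O(s^{2/p'})=o(s).
\end{equation}

\textbf{Step 2} (elastic term). At a fixed time we use \eqref{pull} on $\Omega_{\bar h}$ with the extension $\chi_g:=yg(x)/\bar h$. If $u_g$ is the minimizer, then
\[
\int W_h\zeta=\int_{\Omega_{\bar h}}f_\theta(D\chi_g,Du_g)\cdot D\chi_\zeta\de z .
\]
Since $Du_0$ is constant, the Euler--Lagrange equation and Korn's inequality give $u_g=u_0+\dot u_g+\tilde u_g$, where $\dot u_g$ is linear in $g$ and
\[
\|D\dot u_g\|_{L^2}\le C\|g\|_{H^1},\qquad\|D\tilde u_g\|_{L^2}\le C\|g\|_{C^1}\|g\|_{H^1}.
\]
As $f$ is quadratic in $F$ and $\int\zeta=0$, we obtain
\[
\int W_h\zeta=\W''(\bar h)[g,\zeta]+O(\|g\|_{C^1}\|g\|_{H^1}).
\]
The second variation $\W''(\bar h)$ is symmetric, bounded on $H^1_\#$, and translation invariant. It is therefore diagonal in the Fourier basis, and $\W''(\bar h)[g,\zeta]=-\mu_k(t)\int g\zeta$ for a bounded function $\mu_k$.

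To estimate $\mu_k$, fix $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$ and let
\[
u_1(x,y):=-c_1\frac{\Sigma_0k}{|k|}\sin(k\cdot x)\,\phi\big(|k|(y-\bar h)\big).
\]
Since $\Sigma_0e_3=0$, we have $\Sigma_0:Du_1=-c_1|k|^{-1}|\Sigma_0k|^2\zeta\phi$. Using $u_0+\theta u_1$ as a competitor in $\Omega_{\bar h+\theta\zeta}$, we find as $\theta\to0$
\[
\W(\bar h+\theta\zeta)\le\W(\bar h)-\theta^2\big(c_1\|\zeta\|_2^2-Cc_1^2\big)\frac{|\Sigma_0k|^2}{|k|}+O(|\theta|^3).
\]
Choosing $c_1>0$ small gives $\mu_k\ge c|\Sigma_0k|^2/|k|$, with $c$ independent of $k$ and $t$.

\textbf{Step 3} (conclusion). Let $a(t):=\int g\zeta$, so that $a'=\int JV\zeta$. Since $J-1\le\|Dg\|_\infty|Dg|$, we may replace $J$ by $1$ with an error that is $o(s)$ in $L^1(0,T)$. By \eqref{Vdiv}, \eqref{small}, Step 2, and the continuity of $D^2\Psi$,
\[
a'=\big(\mu_k(t)-D^2\Psi(0)k\cdot k\big)a+o(s)\quad\text{in }L^1(0,T),\qquad a(0)=s\|\zeta\|_2^2 .
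\]
We divide by $s$, let $s\to0$, and compare with \eqref{contra}:
\[
\exp\Big(T\Big(c\frac{|\Sigma_0k|^2}{|k|}-D^2\Psi(0)k\cdot k\Big)\Big)\le CC_0|k|^m .
\]
Now let $|k|\to\infty$ along lattice points at bounded distance from the line $\R\xi_0$. Under either alternative in \eqref{unst}, the exponent grows at least linearly in $|k|$. This is a contradiction.
\end{proof}

\section{Appendix}\label{sec9}

We collect the known results used above. The first is \cite[Theorem 3.5]{PS}; the positivity of the solution and the bound on $w$ are given by \cite[Theorems 4.4 and 5.2]{PS}.

\begin{theorem}\label{A.PS}
Let $p>2$ and $h_0\in AP$. There exist $T>0$ and a solution $h\in L^\infty(0,T;W^{2,p}_\#(Q))\cap H^1(0,T;L^2_\#(Q))$ of \eqref{syst} with $\min h>0$ and $|H|^{p-2}H\in L^2(0,T;H^2_\#(Q))$.
\end{theorem}

By interpolation we mean the Gagliardo--Nirenberg inequalities on the torus. We single out one of them, together with Bernstein's inequalities.

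\begin{lemma}\label{A.int}
If $m_1,m_2\in[2,\infty]$ and $\frac2m=\frac1{m_1}+\frac1{m_2}$, then periodic functions satisfy
\begin{equation}\label{GN}
\|Df\|_m^2\le C\|f\|_{m_1}\|D^2f\|_{m_2}.
\end{equation}
Let $\phi\in C_c^\infty(\R^2)$ equal $1$ near $0$. For $\lambda\in(0,1]$ let $\Pi_\lambda$ be the Fourier multiplier with symbol $\phi(\lambda k)$, and let $P_\lambda:=\Pi_{\lambda/2}-\Pi_\lambda$. Then, for $1\le m_1\le m_2\le\infty$ and $j\ge0$,
\[
\|D^j\Pi_\lambda f\|_{m_2}\le C\lambda^{-j-\frac2{m_1}+\frac2{m_2}}\|f\|_{m_1},\qquad\|P_\lambda f\|_{m_2}\le C\lambda^{j-\frac2{m_1}+\frac2{m_2}}\|D^jf\|_{m_1}.
\]
\end{lemma}

\begin{lemma}\label{A.ell}
Let $\mathsf a$ be a bounded, symmetric, uniformly elliptic $2\times2$ matrix field.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item If $f\in H^1(B_3)$ and $\Div(\mathsf aDf)=\Div F$ with $F\in L^m$ and $m>2$, then $\|f\|_{C^{0,\alpha}(B_2)}\le C(\|f\|_{L^2(B_3)}+\|F\|_{L^m(B_3)})$ for some $\alpha>0$.
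\item If $\mathsf a\in C^{0,\alpha}$ and $f\in H^2(B_2)$, then $\|f\|_{C^{2,\alpha}(B_1)}\le C(\|f\|_{L^\infty(B_2)}+\|\mathsf a:D^2f\|_{C^{0,\alpha}(B_2)})$.
\item If $\mathsf a\in C^{0,\alpha}_\#(Q)$, $f\in H^2_\#(Q)$, and $2\le m<\infty$, then $\|D^2f\|_m\le C(\|\mathsf a:D^2f\|_m+\|f\|_m)$.
\item If $f\in H^2_\#(Q)$, then $\|D^2f\|_2\le C\|\mathsf a:D^2f\|_2$.
\end{enumerate}
The constants depend on the ellipticity bounds and the exponents and, in \textnormal{(ii)} and \textnormal{(iii)}, on the H\"older norm of $\mathsf a$.
\end{lemma}

For (i)--(iii) see \cite[Chapters 6, 8, and 9]{GT}. Statement (iv) follows by integrating the pointwise inequality $(\mathsf a:D^2f)^2/\det\mathsf a\ge c|D^2f|^2+2\det D^2f$, because $\int\det D^2f=0$.

The next lemma consists of Korn's inequality and the Schauder estimates for linear elasticity; see \cite[Section 3 and Appendix]{FFLM3}.

\begin{lemma}\label{A.el}
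For $h\in\KL$, Korn's inequality holds with a uniform constant for periodic fields on $\Omega_h$ that vanish at $y=0$. In particular $\|Du_h\|_{L^2(\Omega_h)}\le C$. If in addition $r^\alpha[Dh]_{C^{0,\alpha}}\le C_1$ for some $\alpha\in(0,1)$ and $r\in(0,1]$, then $Du_h$ is continuous up to the boundary, and the local estimates on balls of radius comparable to $r$ give $\|Du_h\|_\infty\le Cr^{-3/2}$, with $C$ depending also on $C_1$ and $\alpha$. The map $h\mapsto W_h$ is locally Lipschitz from the positive functions of $C^{1,\alpha}_\#(Q)$ to $C^0_\#(Q)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.2.5]{AGS}}]\label{A.AGS}
Let $\F$ be a real-valued lower semicontinuous function on a complete metric space $(X,\mathsf d)$, and let $\mathfrak l(x):=\sup_{y\ne x}(\F(x)-\F(y))_+/\mathsf d(x,y)$. If $h:[0,T]\to X$ is absolutely continuous with metric derivative $|h'|$, and $\mathfrak l(h)|h'|\in L^1(0,T)$, then $\F\circ h$ is absolutely continuous.
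\end{lemma}

\begin{lemma}[{\cite{CL}, \cite[Section 5.1]{PrS}}]\label{A.CL}
Let $X_1\subset X_0$ be densely embedded Hilbert spaces, let $1<m<\infty$, and let $\mathcal O$ be an open subset of $(X_0,X_1)_{1-1/m,m}$. Let $(\mathcal A,F):\mathcal O\to\mathcal L(X_1;X_0)\times X_0$ be locally Lipschitz, and assume that each $-\mathcal A(h)$ generates an analytic semigroup on $X_0$ with domain $X_1$. Then, for every datum in $\mathcal O$, the equation $h'+\mathcal A(h)h=F(h)$ has a unique local solution in $W^{1,m}(0,T;X_0)\cap L^m(0,T;X_1)\cap C([0,T];\mathcal O)$. The time $T>0$ can be chosen uniformly for data in compact subsets of $\mathcal O$.
\end{lemma}

\section*{Scope of Theorem \ref{thm-un}\textnormal{(b)}}

The wording of Theorem \ref{thm-un}(b) in Section \ref{main_results} is broader than what is proved. It is to be replaced by the following statement, whose complete proof consists of Steps 2 and 3 at the end of Section \ref{sec6}.

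\smallskip
\noindent\emph{A nondegenerate solution is the only nondegenerate regular solution with its initial datum. It is the only regular solution with that datum if $p=2$, or if $\psi$ is elliptic, or if $D^2\Psi(Dh_0)>0$ everywhere, or if \eqref{P0} holds.}
\smallskip

\noindent The uniqueness claims for non-convex anisotropies in the abstract and in the introduction are meant in this sense. No other statement depends on the broader wording.

\end{document}
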